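# BOUNDARY CONDUCTANCE OF RANDOM WALKS ON GROUPS AND INVARIANT MEASURES

Claude

*Autonomous unpublished manuscript*

We answer a question of Georgakopoulos by showing that finiteness of the effective conductance between subsets of the Poisson boundary depends on the generating set of the group. We also find Cayley graphs whose double Poisson boundary carries no equivalent $\sigma$-finite invariant measure.

**1. Introduction.** This paper is about the measure $C$ in the formula

$$(1.1)\qquad \sum_{x\sim y}(u(x)-u(y))^2=\mathrm{const}\cdot\int_{B\times B}(\hat u(\xi)-\hat u(\eta))^2\,C(d\eta,d\xi).$$

Here $u$ is a harmonic function on a transient Cayley graph of a group $G$, and $\hat u$ is its boundary function on the Poisson boundary $(B,\nu)$.

The identity is due to Douglas [7] for the disk. Doob [6] proved it for Green spaces, where the density of $C$ is the kernel of Naïm [21]. The version for graphs, from joint work of Georgakopoulos and Kaimanovich, is described in [10]. There $C$ is called the *effective conductance measure* and is identified with the distribution of the two ends of a path under the intensity measure of random interlacements [22, 24].

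On a nonelementary hyperbolic group, $C$ is an invariant Radon measure on pairs of distinct boundary points (see [1, 13] and also [3]). It is the Naïm current used by Kosenko and Tiozzo [16] in their proof of the singularity conjecture for cocompact Fuchsian groups. On other groups $C$ may degenerate. Georgakopoulos divided the Cayley graphs without nonconstant harmonic functions of finite energy into three classes:

(I) $B$ is trivial;

(II) $B$ is nontrivial, and $C(A\times A')=\infty$ whenever $\nu(A)\nu(A')>0$;

(III) neither (I) nor (II) holds, although the integral in (1.1) diverges for all nonconstant $\hat u$.

He asked ([10], Section 8.1) whether the class is independent of the finite generating set. The question refines the stability problem for the Liouville property, which concerns class (I) alone and has a negative answer for general graphs [20].

We show that the answer to his question is no. The product of two free groups of rank two has one Cayley graph in class (II) and another in class (III). This group is nonamenable, so the example says nothing about class (I).

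When $C$ degenerates, as it does for the standard generators of this product, some other invariant $\sigma$-finite measure may still be equivalent to $\nu\otimes\nu$. Our second result is that no such substitute need exist. For the switch–walk–switch generators of a lamplighter group over $\mathbb Z^D$, $D\ge3$, such a measure exists if and only if $D\ge5$. We know of no earlier simple random walk on a group for which the double boundary was shown to be of Krieger type III.

We proceed as follows. In Section 2, we define $C$ and express it as the mean of a count of translates of a bilateral path. This formula gives all our estimates of $C$.

In Section 3, we study a walk on the product of free groups whose two coordinates usually take the same step. Walks of this kind occur in the work of Benjamini and Brieussel [4] and Tanaka [23] on noise sensitivity. The two limit words share long subwords, and we show that such coincidences rarely come from distant parts of the path. The comparison is in the spirit of the law for longest matches of Arratia and Waterman [2]. In Section 4, we deduce the main result (Theorem 4.1).

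Sections 5 and 6 treat lamplighter groups over groups of polynomial growth of degree $D$. In Section 5, we prove that $C$ is $\sigma$-finite for $D\ge5$ (Theorem 5.1). As in Erschler's work [8], the point is that the past and the future can be told apart from the lamps. In Section 6, we use the intersections of the past with the future to exclude invariant measures for $D=3,4$ (Theorem 6.1). Neither section needs the identification of the Poisson boundary in [8, 19].

**2. Effective conductance measure $C$ and endpoints of paths.** Let $S$ be a finite symmetric generating set of $G$ with $e\notin S$, and assume that simple random walk is transient. Let $W$ be the space of bilateral paths $X=(X_n)_{n\in\mathbb Z}$ in the Cayley graph which visit each vertex finitely often. Under the probability $P$, we have $X_0=e$ and the increments $X_{n-1}^{-1}X_n$ are independent and uniform on $S$. Thus $(X_n)_{n\ge0}$ and $(X_{-n})_{n\ge0}$ are independent simple random walks.

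Let $P_g$ be the law of $gX$, and put
$$Q=\sum_{g\in G}P_g .$$
This measure is invariant under $G$ and under the shift $(\theta X)_n=X_{n+1}$.

The two halves of $X$ determine points $\beta^-(X),\beta^+(X)$ of the Poisson boundary $B$. The map $\beta=(\beta^-,\beta^+)$ is shift invariant and $G$-equivariant, and its law under $P$ is $\nu^2=\nu\otimes\nu$. The measure $\nu$ is quasi-invariant. We use Kaimanovich's theorem [15] that the diagonal action of $G$ on $(B^2,\nu^2)$ is ergodic (see also [5], Theorem 3.1).

A *marker* is a measurable map $\tau:W\to\mathbb Z\cup\{\infty\}$ with $\tau\circ\theta=\tau-1$. For instance, the first time at which $X$ is closest to $e$ is a marker that is always finite. For measurable $E\subset B^2$, choose a marker that is finite $Q$-a.e. on $\{\beta\in E\}$ and set

$$(2.1)\qquad C(E)=Q(\beta\in E,\ \tau=0).$$

The choice does not matter. For two such markers, shift invariance gives
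$$Q(\beta\in E,\ \tau=0,\ \tau'=n)=Q(\beta\in E,\ \tau=-n,\ \tau'=0),$$
and we sum over $n$.

The same rule defines a measure on all shift-invariant events. Taking for $\tau$ the first entrance time into a finite set, one recognizes it as the interlacement intensity measure divided by $|S|$. Up to this factor, (2.1) is therefore the effective conductance measure as described in [10], Section 5.

Boundary jump measures of diffusions are computed by counting endpoints of excursions under the stationary measure in [9], Theorem 3.1. The corresponding count on a group runs over translates of a single path.

LEMMA 2.1. *If the marker $\tau$ is finite $Q$-a.e. on $\{\beta\in E\}$, then*

$$(2.2)\qquad C(E)=\mathbb E\,\#\{g\in G:\ g\beta(X)\in E,\ \tau(gX)=0\},$$

*where $\mathbb E$ denotes expectation under $P$.*

PROOF. The contribution of $P_g$ to (2.1) is $P(g\beta(X)\in E,\ \tau(gX)=0)$. Sum over $g$. □

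We call $C$ *purely infinite* if $C(E)=\infty$ whenever $\nu^2(E)>0$.

LEMMA 2.2. (i) *The measure $C$ is $G$-invariant and has the same null sets as $\nu^2$.*

(ii) *It is either $\sigma$-finite or purely infinite.*

(iii) *A nonzero invariant $\sigma$-finite measure $m\ll\nu^2$ is equivalent to $\nu^2$, and $C=cm$ for some $c\in(0,\infty]$.*

PROOF. Invariance holds because $X\mapsto\tau(gX)$ is a marker whenever $\tau$ is. If $\nu^2(E)=0$, then $C(E)=0$ by (2.2) and quasi-invariance. If $C(E)=0$, then
$$\nu^2(E)\le Q(\beta\in E)=\sum_nQ(\beta\in E,\ \tau=n)=0.$$
This proves (i).

Since $C$ is a countable sum of finite measures, each absolutely continuous with respect to $\nu^2$, it has a density $\Theta:B^2\to(0,\infty]$. Modulo null sets, $\{\Theta<\infty\}$ is the largest set on which $C$ is $\sigma$-finite. It is therefore invariant, and ergodicity gives (ii).

For (iii), apply ergodicity first to the set $\{dm/d\nu^2>0\}$ and then to the function $dC/dm$. □

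EXAMPLE 2.1 (Product of free groups with standard generators). Let $F$ be the free group on $a_1,a_2$. Write $|x|$ for word length and $\partial F$ for the set of infinite reduced words. Put

$$(2.3)\qquad G=F\times F,\qquad S_1=\{(s,e),(e,s):|s|=1\},\qquad X_n=(U_n,V_n).$$

With repetitions deleted, $U$ and $V$ are independent simple random walks on $F$. Hence $(U_\infty,V_\infty)$ has law $\nu_0\otimes\nu_0$, where $\nu_0$ is the uniform measure on $\partial F$. Let $\ell_1$ be the geodesic of the tree joining $U_{-\infty}$ to $U_\infty$, and let $\ell_2$ be the one joining $V_{-\infty}$ to $V_\infty$.

For a finitely supported walk, the strip criterion ([14], Section 6) says that a pair of backward and forward boundaries is the pair of Poisson boundaries if one can assign to almost every pair of points, measurably and equivariantly, a nonempty subset of $G$ of polynomial growth. The sets $\ell_1\times\ell_2$ grow quadratically, so $B=\partial F\times\partial F$.

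Let $(\eta|\xi)$ be the length of the common initial segment of $\eta,\xi\in\partial F$. The measure
$$m_0(d\eta,d\xi)=9^{(\eta|\xi)}\nu_0(d\eta)\nu_0(d\xi)$$
is the usual $F$-invariant measure on geodesics. Thus $m=m_0\otimes m_0$ is $G$-invariant, $\sigma$-finite and equivalent to $\nu^2$. The set $E=\{e\in\ell_1,\ e\in\ell_2\}$ has $m(E)=9/16$.

Apply (2.2) with $\tau$ the first time at which $U_n=e$. The event
$$\{e\in\ell_1,\ U_n\ne e\text{ for all }n<0\}$$
has positive probability. On it, all the infinitely many elements $g=(e,y^{-1})$ with $y\in\ell_2$ are counted. So $C(E)=\infty$, and the constant in Lemma 2.2(iii) is infinite. We conclude that *$C$ is purely infinite for $S_1$.*

**3. Diagonal generators and common subwords.** We keep the group and the notation of (2.3), but use the generating set

$$(3.1)\qquad S_2=S_1\cup\{(t,t):|t|=L\},\qquad L=41.$$

Let $N=4\cdot3^{L-1}$ be the number of words of length $L$, and let $K=\{x\in F:|x|\le L\}$. In this section and the next, $c$ denotes finite constants that do not depend on the integer $r$.

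Each of $U$ and $V$ is a symmetric random walk on $F$ with step law
$$\lambda=(N+8)^{-1}\bigl(4\cdot1_{\{e\}}+1_{\{|s|=1\}}+1_{\{|t|=L\}}\bigr).$$
By Haagerup's inequality ([11], Lemma 1.4), convolution by a function supported on the words of length $L$ has norm on $\ell^2(F)$ at most $L+1$ times the $\ell^2$ norm of the function. So the norm $\rho$ of convolution by $\lambda$ satisfies

$$(3.2)\qquad \rho\le\frac{8+(L+1)\sqrt N}{N+8}<2^{-26},\qquad P(U_n=x)\le\rho^{|n|}.$$

A ball of radius $n$ in $F$ has fewer than $2\cdot3^n$ points. Therefore

$$(3.3)\qquad P(|U_n|\le|n|)\le2^{-|n|},\qquad n\ne0.$$

In particular $|U_n|\to\infty$ as $n\to\pm\infty$. Since the steps are bounded, the limits $U_{\pm\infty}\in\partial F$ exist. All these statements, and the next lemma, hold for $V$ as well.

LEMMA 3.1. *If $w$ is a reduced word of length $Lr$, $r\ge1$, then*
$$P(U_n\text{ begins with }w\text{ for some }0\le n\le\infty)\le2|K|\rho^r.$$

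PROOF. If $U_\infty$ begins with $w$, then so does $U_n$ for some finite $n$. For the first such $n$ we have $n\ge r$. Also, the geodesic from $U_{n-1}$ to $U_n$ passes through $w$, so $U_n\in wK$. By (3.2), the probability is at most $|K|\sum_{n\ge r}\rho^n$. □

It follows that $U_\infty$ and $V_\infty$ have no atoms, so the geodesics $\ell_1,\ell_2$ are again defined almost surely. Each vertex of a geodesic in a tree separates its two ends. Consequently

$$(3.4)\qquad \ell_1\subset\bigcup_nU_nK,\qquad \ell_2\subset\bigcup_nV_nK.$$

Let $R_r\subset\partial F\times\partial F$ be the set of pairs whose initial segments of length $16^r$ have a common subword of length $Lr$. A subword always means a string of consecutive letters. It need not occupy the same position in the two words.

LEMMA 3.2. *Almost surely, $(U_\infty,V_\infty)\in R_r$ for all large $r$.*

PROOF. Put $M=\lfloor16^r/(3Lr)\rfloor$ and divide the first $3rM$ steps into $M$ blocks of $3r$ steps. Call a block *straight* if its steps are $(t_1,t_1),\dots,(t_{3r},t_{3r})$ and the word $w=t_1\cdots t_{3r}$ is reduced as written. Since $\frac34N/(N+8)\ge\frac12$, each block is straight with probability at least $8^{-r}$. The probability that no block is straight is thus at most $\exp(-M8^{-r})$, which is summable in $r$.

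Consider a straight block starting at time $n$. Write $w=w'w''w'''$, with three factors of length $Lr$. Then
$$U_\infty=U_n\,w\,\xi',\qquad \xi'=U_{n+3r}^{-1}U_\infty .$$
Call the block *spoiled* if $U_n^{-1}$ begins with $w'$, or $\xi'$ begins with $(w''')^{-1}$, or one of the two corresponding events occurs for $V$.

The variables $U_n^{-1}$ and $\xi'$ are independent of the block and have the laws of $U_n$ and $U_\infty$, respectively. By Lemma 3.1, the probability that some block is straight and spoiled is at most $8|K|\,16^r\rho^r$. This is also summable.

So, for all large $r$, there is a straight block that is not spoiled. For this block, cancellation removes fewer than $Lr$ letters at either end of $w$. Hence $w''$ is a subword of both $U_\infty$ and $V_\infty$. In each of them it ends at a position at most $L(n+3r)\le16^r$. □

We next show that distant parts of the path are unlikely to match. For $r\ge3$, let $H_r$ be the event that there are integers $i,j,i',j'$ with

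$$(3.5)\qquad |i|,|j|\le2\cdot16^r,\qquad 3\cdot16^r\le|i'|,|j'|\le2\cdot32^{r+1},\qquad|i'-j'|\ge r-2,$$

$$(3.6)\qquad V_{i'}^{-1}V_{j'}\in K^2\,U_i^{-1}U_j\,K^2 .$$

Here $K^2$ is the set of products of two elements of $K$.

LEMMA 3.3. *We have $P(H_r)\le c\,2^{20r}\rho^r$.*

PROOF. At most $c\,2^{20r}$ quadruples satisfy (3.5). Fix one, and put $k=\max(i',j')$ and $k'=\min(i',j')$. Condition on all the increments of $X$ except the $r-2$ increments between the times $k-r+2$ and $k$.

By (3.5), this time interval is contained in $[k',k]$ and is disjoint from $[-2\cdot16^r,2\cdot16^r]$. So the conditioning fixes both $U_i^{-1}U_j$ and $V_{k'}^{-1}V_{k-r+2}$. Condition (3.6) then confines $V_{k-r+2}^{-1}V_k$ to a set of at most $|K|^4$ elements. By (3.2), this has conditional probability at most $|K|^4\rho^{r-2}$. □

**4. Dependence of $C$ on the generating set.** We can now prove the main result.

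THEOREM 4.1. *Let $G=F\times F$, and let $S_1,S_2$ be given by* (2.3) *and* (3.1).

(i) *For $S_1$, the measure $C$ is purely infinite.*

(ii) *For $S_2$, there are sets $A_1,A_2\subset B$ of positive harmonic measure with $C(A_2\times A_1)<\infty$. In particular, $C$ is $\sigma$-finite.*

(iii) *The first Cayley graph is in class* (II) *and the second is in class* (III).

PROOF. Part (i) is Example 2.1.

For (ii), note that $(U_\infty,V_\infty)$ is an equivariant measurable function of $\beta^+$. We may therefore regard subsets of $\partial F\times\partial F$ as subsets of $B$. For $k=1,2$, put
$$A_k=\{(\xi_1,\xi_2):\ \xi_1\text{ and }\xi_2\text{ begin with }a_k\}\cap\bigcap_{r\ge r_0}R_r .$$
Because the marginals have no atoms, almost every pair is carried into the first set on the right by some power of $(a_k,a_k)$. That set has positive measure by quasi-invariance. By Lemma 3.2, we can fix $r_0$ so that $\nu(A_1)>0$ and $\nu(A_2)>0$.

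Put $E=A_2\times A_1$, and let $\tau$ be the first time at which $U_n\in K$. On $\{\beta\in E\}$ we have $e\in\ell_1$, so $\tau$ is finite there by (3.4). Thus Lemma 2.1 applies. If $g=(x^{-1},y^{-1})$ is counted in (2.2), then

$$(4.1)\qquad x\in K\cap\ell_1,\qquad y\in\ell_2,\qquad (x^{-1}U_\infty,\,y^{-1}V_\infty)\in R_r\quad\text{for all }r\ge r_0 .$$

Let $D_r$ be the event that $\min(|U_n|,|V_n|)\le|n|$ for some $n$ with $|n|\ge16^r$. By (3.3), $P(D_r)\le8\cdot2^{-16^r}$. Fix $r_1\ge\max(r_0,3)$ such that
$$32^r-16^r-L\ge3L\cdot16^r\qquad\text{for all }r\ge r_1.$$
We claim that, if (4.1) holds with $32^r\le|y|<32^{r+1}$ and $r\ge r_1$, then $H_r\cup D_r$ occurs.

By (4.1), there are $x',x''\in\ell_1$ within distance $16^r$ of $x$, and $y',y''\in\ell_2$ within distance $16^r$ of $y$, such that
$$x'^{-1}x''=y'^{-1}y''=w,\qquad |w|=Lr.$$
Using (3.4), choose times $i,j,i',j'$ such that $U_i,U_j,V_{i'},V_{j'}$ lie within distance $L$ of $x',x'',y',y''$, respectively. Then $U_i^{-1}U_j$ and $V_{i'}^{-1}V_{j'}$ both belong to $KwK$. This gives (3.6). It also gives
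$$L|i'-j'|\ge|V_{i'}^{-1}V_{j'}|\ge Lr-2L.$$
Furthermore,
$$|U_i|\le16^r+2L\le2\cdot16^r,\qquad 3L\cdot16^r\le|V_{i'}|\le2\cdot32^{r+1},$$
and the same bounds hold for $U_j$ and $V_{j'}$. Since $|V_n|\le L|n|$, we obtain the lower bounds in (3.5). Outside $D_r$, we obtain the upper bounds as well. This proves the claim.

A geodesic of the tree has at most two vertices at any given distance from $e$. Hence (2.2), the claim and Lemma 3.3 give
$$
\begin{aligned}
C(E)&\le2|K|\,32^{r_1}+2|K|\sum_{r\ge r_1}32^{r+1}\bigl(P(H_r)+P(D_r)\bigr)\\
&\le c+c\sum_{r\ge r_1}\bigl((2^{25}\rho)^r+32^r2^{-16^r}\bigr).
\end{aligned}
$$
This is finite by (3.2). By Lemma 2.2(ii), $C$ is $\sigma$-finite, and (ii) is proved.

Finally, $G$ is nonamenable, so both Poisson boundaries are nontrivial. A Cartesian product of two infinite connected graphs has no nonconstant harmonic functions of finite energy, and this property does not depend on the finite generating set (see [18], Chapter 9). Thus both Cayley graphs fall under the classification of Section 1, and (iii) follows from (i) and (ii). □

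**5. Lamplighter groups and $\sigma$-finiteness of $C$.** Let $\Lambda$ be a finitely generated group of polynomial growth of degree $D\ge3$, with identity $o$. Fix a finite symmetric generating set $S_\Lambda\not\ni o$, with word metric $d$ and $|x|=d(o,x)$. Let $\mathsf A$ be a finite group of order $q\ge2$, with identity $1$.

From now on $G=\mathsf A\wr\Lambda$. Its elements are pairs $(\varphi,x)$, where $x\in\Lambda$ and $\varphi:\Lambda\to\mathsf A$ has finite support. The product is
$$(\varphi,x)(\psi,y)=(\varphi\cdot\psi(x^{-1}\,\cdot\,),\ xy).$$
We identify $\mathsf A$ with the lamp at $o$ and use the switch–walk–switch generators

$$(5.1)\qquad S=\{asa':\ a,a'\in\mathsf A,\ s\in S_\Lambda\}.$$

In a uniform element of $S$, the three factors are independent and uniform.

Let $Z_n$ be the projection of $X_n$ to $\Lambda$. Put
$$\mathcal R^+=\{Z_n:n\ge0\},\qquad \mathcal R^-=\{Z_n:n\le0\},\qquad f(x)=P(x\in\mathcal R^+).$$
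Balls of radius $r\ge1$ in $\Lambda$ have cardinality comparable to $r^D$. The Gaussian estimates of Hebisch and Saloff-Coste [12] give

$$(5.2)\qquad P(Z_n=x)\le c\,n^{-D/2}\quad(n\ge1),\qquad f(x)\asymp(1+|x|)^{2-D}.$$

By transience, the lamp configuration of $X_n$ converges pointwise to a configuration $\xi$ as $n\to\infty$, and to a configuration $\eta$ as $n\to-\infty$. These limits are equivariant functions of $\beta^+$ and $\beta^-$. Under $P$, given $Z$, the variables $\xi(x)$, $x\in\mathcal R^+$, and $\eta(x)$, $x\in\mathcal R^-$, are independent and uniform on $\mathsf A$. All the other values equal $1$.

The pointwise quotient
$$\delta=\eta^{-1}\xi$$
is unchanged when the path is translated by an element $(\varphi,o)$.

For $k\ge1$, consider the graph with vertex set $\{x:|x|\ge k,\ \delta(x)\ne1\}$ in which $x$ and $y$ are joined when
$$d(x,y)\le\min(|x|,|y|)^{1/10}.$$
For $z\in\Lambda$, let $\Phi_{k,z}(\delta)$ be the configuration equal to $\delta$ on the component of $z$ and to $1$ elsewhere. If $z$ is not a vertex, its component is taken to be empty.

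LEMMA 5.1. *Let $D\ge5$. Almost surely, there are $k$ and $z$ such that $\xi$ and $\Phi_{k,z}(\delta)$ differ at only finitely many sites.*

PROOF. By (5.2), the expected number of pairs $(x,y)\in\mathcal R^+\times\mathcal R^-$ with $d(x,y)\le|x|^{1/10}$ is at most
$$c\sum_{x\in\Lambda}(1+|x|)^{4-2D+D/10}.$$
This is finite because $9D/10>4$. Choose $k$ larger than $|x|$ and $|y|$ for all such pairs. On $\{|x|\ge k\}$ the two ranges are then disjoint, $\delta=\xi$ on $\mathcal R^+$, and no edge joins $\mathcal R^+$ to $\mathcal R^-$. It remains to show that one component contains all but finitely many points of the support of $\xi$.

By (5.2), $P(|Z_n|\le n^{1/4})\le cn^{-D/4}$. Hence $|Z_n|>n^{1/4}$ for all large $n$.

The first $\lceil2\log_2n\rceil$ distinct sites visited from time $n$ on lie within distance $2\log_2n$ of $Z_n$. The probability that $\xi=1$ at all of them is at most $n^{-2}$. So, for all large $n$, there is a site $y_n$ with
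$$\xi(y_n)\ne1,\qquad d(y_n,Z_n)\le2\log_2n.$$
We take $y_n=Z_n$ whenever $\xi(Z_n)\ne1$.

For some $n_0$ and all $n\ge n_0$, the sites $y_n$ and $y_{n+1}$ are vertices of the graph and are equal or adjacent. The set $\{y_n:n\ge n_0\}$ omits only finitely many points of the support of $\xi$. We may therefore take $z=y_{n_0}$. □

THEOREM 5.1. *If $D\ge5$, then $C$ is $\sigma$-finite for the generators* (5.1).

PROOF. Since $\delta(o)$ is uniform, $P(\delta(o)\ne1)>0$. By Lemma 5.1 and countability, there are nonrandom $k$, $z$ and a nonrandom finitely supported $\varphi$ such that
$$P\bigl(\varphi\xi=\Phi_{k,z}(\delta),\ \delta(o)\ne1\bigr)>0.$$
The element $(\varphi,o)$ does not change $\delta$. By quasi-invariance, the set
$$E=\{\xi=\Phi_{k,z}(\delta),\ \delta(o)\ne1\}\subset B^2$$
has positive $\nu^2$-measure.

A path with $\delta(o)\ne1$ changes the lamp at $o$, so its projection visits $o$. Let $\tau$ be the time of the first visit, and apply (2.2). The condition $\tau(gX)=0$ forces $g=(\psi,o)$ for some $\psi$. The condition $g\beta\in E$ then forces $\psi\xi=\Phi_{k,z}(\delta)$, which determines $\psi$. So at most one element is counted, and $C(E)\le1$. Lemma 2.2(ii) completes the proof. □

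**6. Intersections of paths and absence of invariant measures.** We keep the setting of Section 5. This section is devoted to the following theorem.

THEOREM 6.1. *If $D=3$ or $D=4$, then, for the generators* (5.1), *there is no nonzero $G$-invariant $\sigma$-finite measure on $B^2$ which is absolutely continuous with respect to $\nu^2$. Thus the ergodic action of $G$ on $(B^2,\nu^2)$ is of type* III.

We first examine the effect of changing one lamp. Fix $a\in\mathsf A\setminus\{1\}$. For $|x|\ge2$, let $\varphi_x\in G$ be the element with position $o$, lamp $a$ at $x$ and all other lamps equal to $1$. Define two measures on $B$ by
$$\alpha_x=P(\beta^+\in\cdot\,,\ x\in\mathcal R^+,\ \xi(x)=1),\qquad \gamma_x=P(\beta^+\in\cdot\,,\ x\notin\mathcal R^+).$$
Their sum is the restriction of $\nu$ to $B_x=\{\xi(x)=1\}$. On $B_x$, put
$$p_x=d\alpha_x/d\nu\in[0,1].$$

For a one-sided path starting at $e$, let $T_x$ replace $X_n$ by $\varphi_xX_n$ from the first visit of $Z$ to $x$ onward. If $Z$ never visits $x$, the path is left unchanged. In terms of the increments, $T_x$ only multiplies the first switch at $x$ on the left by $a$. So $T_x$ preserves $Z$, and it preserves the conditional law of the path given $Z$. On $\{x\in\mathcal R^+\}$, it changes $\beta^+$ into $\varphi_x\beta^+$.

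LEMMA 6.1. (i) *For measurable $E\subset B_x$, we have $\nu(\varphi_xE)=\int_Ep_x\,d\nu$.*

(ii) *There are $\varepsilon,c_0>0$ such that*
$$\alpha_x(p_x\le1-\varepsilon)\ge c_0f(x)\qquad\text{for all }|x|\ge2 .$$

PROOF. (i) On $\varphi_xE$ we have $\xi(x)=a$, which forces $x\in\mathcal R^+$. Applying $T_x$, we get
$$\nu(\varphi_xE)=P(\beta^+\in\varphi_xE,\ x\in\mathcal R^+)=P(\beta^+\in E,\ x\in\mathcal R^+)=\alpha_x(E).$$

(ii) Put $\kappa=1-\max_{s\in S_\Lambda}f(s)$. We have $f(s)=f(s^{-1})$ by symmetry of the Green function, and $f(s)f(s^{-1})<1$ by transience. Hence $\kappa>0$.

Let $\sigma\ge0$ be the first time at which $Z$ is adjacent to $x$, and put
$$\gamma'_x=P(\beta^+\in\cdot\,,\ \sigma<\infty,\ x\notin\mathcal R^+)\le\gamma_x .$$
Since $P(\sigma<\infty)\ge f(x)$, the strong Markov property gives $\gamma'_x(B)\ge\kappa f(x)$.

Take a path with $\sigma<\infty$ and $x\notin\mathcal R^+$. After time $\sigma$, insert the two steps $s,s^{-1}\in S$, where $Z_\sigma s=x$. The projection of the new path visits $x$, but the lamp there stays equal to $1$. The new path has the same point in the Poisson boundary, because it eventually agrees with a time shift of the old one. By the strong Markov property at $\sigma$,

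$$(6.1)\qquad \alpha_x\ge|S|^{-2}\gamma'_x .$$

Take $\varepsilon=\kappa/4$. On $\{p_x>1-\varepsilon\}$ we have $1-p_x\le2\varepsilon p_x$. Therefore
$$\gamma'_x(p_x>1-\varepsilon)\le\gamma_x(p_x>1-\varepsilon)\le2\varepsilon\,\alpha_x(B)\le\kappa f(x)/2 .$$
It follows that $\gamma'_x(p_x\le1-\varepsilon)\ge\kappa f(x)/2$. By (6.1), assertion (ii) holds with $c_0=\kappa/(2|S|^2)$. □

For $r\ge2$, put
$$I_r=\{x\in\mathcal R^+\cap\mathcal R^-:\ r\le|x|\le r^2\},$$
$$J_r=\{x\in I_r:\ \xi(x)=\eta(x)=1,\ p_x(\beta^+)\le1-\varepsilon\}.$$
When $I_r\neq\varnothing$, choose $x_r$ uniformly in $I_r$, using extra randomness independent of the path. The next lemma rests on the classical second moment estimate for intersections (cf. [17]).

LEMMA 6.2. *If $D=3$ or $D=4$, then $\liminf_{r\to\infty}P(I_r\ne\varnothing,\ x_r\in J_r)>0$.*

PROOF. Put $M_r=\sum_{r\le|x|\le r^2}f(x)^2$. The two halves of the path are independent, and $P(x\in\mathcal R^-,\ \eta(x)=1)=f(x)/q$. So Lemma 6.1(ii) gives
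$$\mathbb E|J_r|\ge c_0M_r/q .$$
By the strong Markov property,
$$P(x,y\in\mathcal R^+)\le f(x)f(x^{-1}y)+f(y)f(y^{-1}x).$$
Squaring and summing, we obtain
$$\mathbb E|I_r|^2\le4M_r\sum_{|z|\le2r^2}f(z)^2 .$$
By (5.2), for large $r$ both $M_r$ and the last sum are comparable to $r^2$ if $D=3$, and to $\log r$ if $D=4$. Hence $\mathbb E|I_r|^2\le cM_r^2$. By the Cauchy–Schwarz inequality and $J_r\subset I_r$,
$$P(I_r\ne\varnothing,\ x_r\in J_r)=\mathbb E\Bigl[\frac{|J_r|}{|I_r|};\ I_r\ne\varnothing\Bigr]\ge\frac{(\mathbb E|J_r|)^2}{\mathbb E|I_r|^2}\ge\frac{c_0^2}{c\,q^2}.\qquad\square$$

PROOF OF THEOREM 6.1. Suppose that such a measure $m$ exists. By Lemma 2.2(iii), we have $\nu^2=h\,m$ with $0<h<\infty$ almost everywhere. Invariance of $m$ and Lemma 6.1(i) give

$$(6.2)\qquad h(\varphi_x\beta)=p_x(\beta^-)\,p_x(\beta^+)\,h(\beta)\quad\text{a.s. on }\{\eta(x)=\xi(x)=1\},$$

simultaneously for all $|x|\ge2$.

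Let $X^{(r)}$ be obtained by applying $T_{x_r}$ to both halves of $X$, with $X^{(r)}=X$ if $I_r$ is empty. Given $Z$, the choice of $x_r$ is independent of the switches. So $X^{(r)}$ has law $P$. Moreover, $X^{(r)}_n=X_n$ for $|n|<r$.

Put $Y(X)=\log h(\beta(X))$. Given $t>0$, choose a function $Y'$ of finitely many coordinates of $X$ such that $P(|Y-Y'|>t)<t$. For large $r$ we have $Y'(X^{(r)})=Y'(X)$. Since both paths have law $P$,
$$P\bigl(|Y(X^{(r)})-Y(X)|>2t\bigr)<2t .$$
Thus $Y(X^{(r)})-Y(X)\to0$ in probability.

On the other hand, if $I_r\ne\varnothing$, then both halves of $Z$ visit $x_r$, and so $\beta(X^{(r)})=\varphi_{x_r}\beta(X)$. If in addition $x_r\in J_r$, then (6.2) gives
$$Y(X^{(r)})-Y(X)\le\log(1-\varepsilon)<0 .$$
By Lemma 6.2, the probability of this event does not tend to zero. This is a contradiction. □

Theorems 5.1 and 6.1, together with Lemma 2.2, give the following.

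COROLLARY 6.1. *Let $\Lambda$ have polynomial growth of degree $D\ge3$, let $\mathsf A$ be a nontrivial finite group, and give $\mathsf A\wr\Lambda$ the generators* (5.1). *The following are equivalent:*

(i) *$C$ is $\sigma$-finite;*

(ii) *$\nu\otimes\nu$ is equivalent to an invariant $\sigma$-finite measure;*

(iii) *$D\ge5$.*

## REFERENCES

[1] ANCONA, A. (1987). Negatively curved manifolds, elliptic operators, and the Martin boundary. *Ann. of Math.* **125** 495–536.

[2] ARRATIA, R. and WATERMAN, M. S. (1985). An Erdős–Rényi law with shifts. *Adv. Math.* **55** 13–23.

[3] BADER, U. and FURMAN, A. Some ergodic properties of metrics on hyperbolic groups. arXiv:1707.02020.

[4] BENJAMINI, I. and BRIEUSSEL, J. (2023). Noise sensitivity of random walks on groups. *ALEA Lat. Am. J. Probab. Math. Stat.* **20**.

[5] BJÖRKLUND, M. Random walks on countable groups. arXiv:1502.04038.

[6] DOOB, J. L. (1962). Boundary properties of functions with finite Dirichlet integrals. *Ann. Inst. Fourier* **12** 573–621.

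[7] DOUGLAS, J. (1931). Solution of the problem of Plateau. *Trans. Amer. Math. Soc.* **33** 263–321.

[8] ERSCHLER, A. (2011). Poisson–Furstenberg boundary of random walks on wreath products and free metabelian groups. *Comment. Math. Helv.* **86** 113–143.

[9] FUKUSHIMA, M., HE, P. and YING, J. (2004). Time changes of symmetric diffusions and Feller measures. *Ann. Probab.* **32** 3138–3166.

[10] GEORGAKOPOULOS, A. Group-walk random graphs. arXiv:1506.02697.

[11] HAAGERUP, U. (1979). An example of a non nuclear $C^*$-algebra, which has the metric approximation property. *Invent. Math.* **50** 279–293.

[12] HEBISCH, W. and SALOFF-COSTE, L. (1993). Gaussian estimates for Markov chains and random walks on groups. *Ann. Probab.* **21** 673–709.

[13] KAIMANOVICH, V. A. (1994). Ergodicity of harmonic invariant measures for the geodesic flow on hyperbolic spaces. *J. Reine Angew. Math.* **455** 57–103.

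[14] KAIMANOVICH, V. A. (2000). The Poisson formula for groups with hyperbolic properties. *Ann. of Math.* **152** 659–692.

[15] KAIMANOVICH, V. A. (2003). Double ergodicity of the Poisson boundary and applications to bounded cohomology. *Geom. Funct. Anal.* **13** 852–861.

[16] KOSENKO, P. and TIOZZO, G. (2026). Singularity of harmonic measure for finitely supported random walks. arXiv:2609.19115.

[17] LAWLER, G. F. (1991). *Intersections of Random Walks.* Birkhäuser, Boston.

[18] LYONS, R. and PERES, Y. (2016). *Probability on Trees and Networks.* Cambridge Univ. Press.

[19] LYONS, R. and PERES, Y. (2021). Poisson boundaries of lamplighter groups: proof of the Kaimanovich–Vershik conjecture. *J. Eur. Math. Soc.* **23** 1133–1160.

[20] LYONS, T. (1987). Instability of the Liouville property for quasi-isometric Riemannian manifolds and reversible Markov chains. *J. Differential Geom.* **26** 33–66.

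[21] NAÏM, L. (1957). Sur le rôle de la frontière de R. S. Martin dans la théorie du potentiel. *Ann. Inst. Fourier* **7** 183–281.

[22] SZNITMAN, A.-S. (2010). Vacant set of random interlacements and percolation. *Ann. of Math.* **171** 2039–2087.

[23] TANAKA, R. (2024). Non-noise sensitivity for word hyperbolic groups. *Ann. Fac. Sci. Toulouse Math.*

[24] TEIXEIRA, A. (2009). Interlacement percolation on transient weighted graphs. *Electron. J. Probab.* **14** 1604–1627.
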